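\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Free}{\mathbb{F}}
\newcommand{\Finf}{\mathrm{F}_\infty}
\newcommand{\G}{\mathcal{G}}
\newcommand{\nf}{\operatorname{nf}}

\title[Convergent presentations for weakly modular groups]
{Finite convergent presentations for weakly modular groups
and Artin groups of type FC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite convergent presentation of a group solves its word problem and
provides a classifying space with finitely many cells in each dimension. For
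Artin groups, such presentations were known in finite type and in the
triangle-free case. We construct them for all Artin groups of type FC, which
include both families. This follows from a general theorem: if a group acts
vertex-transitively on a locally finite weakly modular graph, and a vertex
stabilizer has a finite convergent presentation, then so does the group. With
$k$ orbits of vertices, the conclusion holds for its free product with a free
group of rank $k-1$. As a consequence, every group acting geometrically on a
weakly modular graph is of type $\Finf$. The proof regards the moves toward a
given vertex as a convergent subsystem and tracks the other moves through
their residuals, first in a bare graph and then in the presence of a group
action.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convergent presentations of groups}
A presentation of a group as a monoid, by generators and oriented relations,
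is \emph{convergent} (or \emph{complete}) when rewriting always terminates and
its result does not depend on the steps chosen. A finite convergent
presentation gives normal forms and solves the word problem. It also gives a
finite set of generating relations between relations~\cite{SOK}, and it shows
that the group is of type $\Finf$, i.e.\ has a classifying space with finitely
many cells in each dimension~\cite{Brown}. Such presentations have been
constructed for constructible soluble groups~\cite{GS}, for graph products of
groups which have one~\cite{HM95}, for geometric three-manifold
groups~\cite{HS} and, recently, for families of graphs of free
groups~\cite{GL}.

A good normal form is not known to be enough. The set of normal forms must be
defined by finitely many forbidden factors, and repairing those factors in an
arbitrary order must terminate. Whether every automatic group has a finite
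convergent presentation is an open problem of Otto~\cite{RTA}.

\subsection{Convergence for Artin groups}
\label{sec:intro-artin}
Our main illustration concerns Artin groups. Let $S$ be a finite set, with
numbers $m_{st}=m_{ts}\in\{2,3,\ldots,\infty\}$ for $s\neq t$. The associated
\emph{Artin group} is generated by $S$, with relations
\[
  \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}
  \qquad\text{whenever $m_{st}<\infty$.}
\]
A subset $T\subseteq S$ is \emph{spherical} when it generates a finite subgroup
of the Coxeter group obtained by adding the relations $s^2=1$. It is a
\emph{clique} when $m_{st}<\infty$ for all distinct $s,t\in T$. The Artin group
is
\begin{itemize}
\item of \emph{finite type} when $S$ is spherical,
\item \emph{triangle-free} when no clique has three elements,
\item of \emph{type FC} when every clique is spherical.
\end{itemize}
The last class contains the first two, as well as the right-angled Artin
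groups. It also contains groups belonging to none of these families, such as
the amalgam of two copies of the braid group $B_n$ over $B_{n-1}$, for
$n\geq4$.

Hermiller and Meier constructed finite convergent presentations in finite type
and in the triangle-free case~\cite{HM99}. In type FC, Altobelli solved the
word problem~\cite{Alt}, and Dehornoy found a convergent reduction of
multifractions~\cite{Deh}, which is not a finite string rewriting system. Huang
and Osajda then showed that these groups act on Helly graphs~\cite{HO}, and are
therefore biautomatic~\cite{Helly}. To our knowledge, the existence of a finite
convergent presentation in type FC has remained open.

\subsection{Convergence for weakly modular groups}
The natural setting for our argument is that of \emph{weakly modular graphs}
(Definition~\ref{def:wm}). They include Helly graphs and the $1$-skeleta of
systolic complexes and of CAT(0) cube complexes~\cite{CCHO}. A group acting
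geometrically on such a graph is finitely presented, with a quadratic
isoperimetric inequality~\cite{CCHO}. These graphs also have the falsification
by fellow traveller property~\cite{Helly}, which for a Cayley graph implies
type $\mathrm{F}_3$~\cite{Elder}. Type $\Finf$ is known for several subclasses,
through contractible complexes or combings specific to each. As far as we know,
it was open for the whole class.

Writing $\Free_r$ for the free group of rank $r$, we prove the following.
\begin{enumerate}
\item[(R1)] Suppose that $G$ acts on a locally finite weakly modular graph with
  $k<\infty$ orbits of vertices, and that the vertex stabilizers have finite
  convergent presentations. Then $G*\Free_{k-1}$ has a finite convergent
  presentation. In particular, $G$ has one when $k=1$
  (Theorem~\ref{thm:main}).
\item[(R2)] Every group acting geometrically on a weakly modular graph is of
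  type $\Finf$ (Theorem~\ref{thm:finf}).
\item[(R3)] Every Artin group of type FC has a finite convergent presentation
  in which all left-hand sides have length two (Theorem~\ref{thm:artin}).
\end{enumerate}
We do not know how to remove the free factor in (R1) when $k>1$, and we do not
solve Otto's problem for all automatic groups.

\subsection{Convergence from relative rewriting}
Our method resembles Mimram's work on relative coherence~\cite{Mim}. Given a
rewriting system which does not terminate, he singles out a convergent
subsystem and studies the other rules through their residuals along
it~\cite[Section~3.3]{Mim}. For symmetric rules, he restores termination by
keeping only the instances which decrease a chosen
order~\cite[Section~6.2]{Mim}. We consider the edges of a graph, with the
moves toward a fixed vertex as the subsystem. Weak modularity says that this
subsystem has the diamond property and that the other edges have residuals of
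length at most one. By assembling confluence diagrams for all the first moves
out of a vertex, we obtain a \emph{head}, which becomes the first letter of a
normal form.

Heads, and the principle that a locally normal word is normal, belong to Garside
theory~\cite{Garside,DG}. There the head is given by a lattice operation,
whereas our confluence diagrams are not unique. Normal cube paths~\cite{NR},
directed geodesics~\cite{JS} and normal clique-paths~\cite{Helly} obtain
uniqueness by passing from vertices to cubes or cliques. We need vertices, since
the letters must be group elements. We therefore make arbitrary choices, and
order them so that a more distant target can only improve the choice. This is
what proves termination.

Three other ingredients are classical. Proposition~\ref{prop:germ} is a form of
Cannon's argument on cone types~\cite{Cannon}. Stabilizers are handled as in the
extension theorem of Groves and Smith~\cite{GS}. The free factor appears for the
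same reason as in the theorem of Pride and Wang on subgroups of finite
index~\cite{PW}.

\subsection{Contents of the paper}
Section~\ref{sec:graphs} describes weakly modular graphs as rewriting systems.
Section~\ref{sec:heads} constructs heads and shows that they are determined
locally (Proposition~\ref{prop:local}) and vary monotonically
(Proposition~\ref{prop:monotone}). No group is involved in these two sections.
Section~\ref{sec:actions} turns heads into a convergent presentation and proves
(R1) and (R2). Section~\ref{sec:artin} applies this to Artin groups.

\section{Relative rewriting in graphs}
\label{sec:graphs}

\subsection{Rewriting toward a vertex}
Fix a connected, locally finite graph $X$, without loops or multiple edges. We
identify $X$ with its set of vertices and write $d$ for its path metric. If
every edge is read as two opposite rewriting steps, the resulting system does
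not terminate. However, each vertex selects a subsystem which does.

\begin{definition}
Given a vertex $h$, called the \emph{target}, we write $x\to_h y$ when $x$ and
$y$ are adjacent and $d(y,h)=d(x,h)-1$. We set
\[
  D_h(x)=\{y\mid x\to_h y\}.
\]
\end{definition}

The set $D_h(x)$ is empty precisely when $x=h$. Every $\to_h$-path is a
geodesic, and we have $x\to_h^*y$ if and only if $d(x,h)=d(x,y)+d(y,h)$. The
subsystems associated with two targets compare as follows.

\begin{lemma}
\label{lem:nested}
For any vertices $h,h',x,y,z$:
\begin{enumerate}
\item[(i)] if $y\to_h^*h'$, then $D_{h'}(y)\subseteq D_h(y)$;
\item[(ii)] if $y\to_h z\to_h^*h'$, then $y\to_{h'}z$;
\item[(iii)] if $x\to_h^*h'$ and $x\to_{h'}^*y$, then $y\to_h^*h'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $z\in D_{h'}(y)$, we have
$d(z,h)\leq d(z,h')+d(h',h)=d(y,h)-1$.
(ii) The given path is a geodesic ending at $h'$.
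(iii) We have $d(y,h)\geq d(x,h)-d(x,y)=d(y,h')+d(h',h)$.
\end{proof}

\begin{definition}
\label{def:wm}
The graph $X$ is \emph{weakly modular} when the following two conditions hold
for every vertex $h$.
\begin{enumerate}
\item[(T)] If $y$ and $z$ are adjacent and $d(y,h)=d(z,h)$, then
  $D_h(y)\cap D_h(z)\neq\emptyset$.
\item[(Q)] If $y,z\in D_h(x)$ and $d(y,z)=2$, then
  $D_h(y)\cap D_h(z)\neq\emptyset$.
\end{enumerate}
\end{definition}

These are the usual triangle and quadrangle conditions~\cite{CCHO}. They are
often stated only for $d(y,h)\geq2$; when $d(y,h)=1$, the intersection contains
$h$. From now on, $X$ is assumed to be weakly modular. Each subsystem $\to_h$
then has the diamond property.

\begin{lemma}
\label{lem:diamond}
If $y,z\in D_h(x)$ and $(y,z)\neq(h,h)$, then $D_h(y)\cap D_h(z)\neq\emptyset$.
\end{lemma}
\begin{proof}
If $y=z$, then $y\neq h$ and $D_h(y)$ is not empty. Otherwise $d(y,z)$ is $1$
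or $2$, and we apply (T) or (Q) respectively.
\end{proof}

\subsection{Residuals}
Read backward, the diagrams (T) and (Q) show that the moves available at the
source of a step can be recovered from those available at its end, without
knowing the target.

\begin{lemma}
\label{lem:residual}
Let $x$ and $y$ be adjacent vertices.
\begin{enumerate}
\item[(i)] We have $x\to_h y$ if and only if $x$ neither belongs to $D_h(y)$
  nor is adjacent to a vertex of $D_h(y)$.
\item[(ii)] In this case, $D_h(x)$ consists of $y$ and of those neighbours of
  $x$ which are adjacent to a vertex of $D_h(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=d(y,h)$, so that the vertices of $D_h(y)$ are at distance $n-1$ from $h$.

(i) The distance $d(x,h)$ is $n-1$, $n$ or $n+1$. In the first case,
$x\in D_h(y)$. In the second, $x$ is adjacent to a vertex of $D_h(y)$ by (T). In
the third, which is the case $x\to_h y$, neither can happen.

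(ii) If $z\in D_h(x)$ and $z\neq y$, then $z$ is adjacent to a vertex of$D_h(y)$ by Lemma~\ref{lem:diamond}. Conversely, a neighbour $z$ of $x$ which is
adjacent to a vertex of $D_h(y)$ satisfies $d(z,h)\leq n$, and so lies in
$D_h(x)$.
\end{proof}

It follows that two targets which offer the same moves at a vertex do so
everywhere behind it.

\begin{proposition}
\label{prop:germ}
If $D_h(y)=D_{h'}(y)$ and $x\to_h^*y$, then $x\to_{h'}^*y$ and
$D_h(x)=D_{h'}(x)$.
\end{proposition}
\begin{proof}
For a single step $x\to_h y$, this follows from Lemma~\ref{lem:residual}, since
both descriptions there depend on $h$ only through $D_h(y)$. The general case
follows by induction on the length of the path, starting from its end.
\end{proof}

\section{Heads}
\label{sec:heads}

\subsection{Confluence tables}
We now join all the steps of $D_h(x)$ by a single confluence diagram. This
involves choices, which we make using a fixed injection $\nu:X\to\N$. We do not
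require $\nu$ to respect any symmetry of $X$.

\begin{definition}
Let $x\neq h$. The \emph{table} of $(x,h)$ is the following sequence of rows of
vertices. The first row lists $D_h(x)$ by increasing values of $\nu$. A row
$(y_1,\ldots,y_n)$ is \emph{final} when $n=1$ or $y_1=h$, and the table then
stops. Otherwise the next row is $(z_1,\ldots,z_{n-1})$, where $z_j$ is the
element of
\[
  D_h(y_j)\cap D_h(y_{j+1})
\]
on which $\nu$ is least. The \emph{head} $H(x,h)$ is the first entry of the
final row.
\end{definition}

\begin{lemma}
\label{lem:table}
The table is well defined. Writing $y=H(x,h)$, we have:
\begin{enumerate}
\item[(i)] $x\to_h^*z\to_h^*y$ for every entry $z$, and
  $1\leq d(x,y)\leq\deg x$;
\item[(ii)] $D_y(x)=D_h(x)$;
\item[(iii)] $(x,y)$ and $(x,h)$ have the same table, and in particular
  $H(x,y)=y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The entries of the $r$-th row are at distance $d(x,h)-r$ from $h$. Hence a
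non-final row does not contain $h$, and all entries of a final row are equal.
Two consecutive entries of a row have a common predecessor under $\to_h$: it is
$x$ in the first row, and it is $y_{j+1}$ for $z_j$ and $z_{j+1}$. The required
intersections are thus non-empty by Lemma~\ref{lem:diamond}. Each row is shorter
than the preceding one, so there are at most $\deg x$ rows.

(i) Each entry is reached by one step from $x$ or from the preceding row. Each
entry of a non-final row has a step to the next row.

(ii) and (iii). By (i) and Lemma~\ref{lem:nested}(i), we have
$D_y(z)\subseteq D_h(z)$ when $z$ is $x$ or an entry. By (i) and
Lemma~\ref{lem:nested}(ii), the steps $x\to_h z$ leading to the first row, and
the steps $y_j\to_h z_j$ and $y_{j+1}\to_h z_j$ between rows, are also
$\to_y$-steps. This gives (ii), so the first rows agree. Moreover, each $z_j$
belongs to $D_y(y_j)\cap D_y(y_{j+1})$ and minimizes $\nu$ on a set containing
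this intersection. It is therefore also the entry chosen for the target $y$.
Finally, $y$ fills the last row and occurs in no earlier one, so both tables
stop at the same row.
\end{proof}

\begin{example}
In the square grid $\Z^2$, the head of $((0,0),(3,2))$ is $(1,1)$, and no choice
is involved. Now add the diagonals of all unit squares, which gives another
weakly modular graph. Take $x=(0,0)$ and $h=(5,0)$, and suppose that $\nu$
prefers higher vertices in each column of the region concerned. The table is
\[
  \begin{array}{ccccc}
    (1,1)&&(1,0)&&(1,-1)\\
    &(2,1)&&(2,0)&\\
    &&(3,1)&&
  \end{array}
\]
The head $(3,1)$ depends on $\nu$ and does not lie on the segment from $x$ to
$h$. It nevertheless offers the same three moves at $x$ as $h$ does.
\end{example}

\subsection{Changing the target}
Two properties of heads will be needed. The first one says that a head can be
checked by looking only at the moves which leave it. It will give uniqueness of
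irreducible words.

\begin{proposition}
\label{prop:local}
Let $x\neq h$ and $y=H(x,h)$. If $D_{h'}(y)=D_h(y)$, then $x\neq h'$ and
$H(x,h')=y$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:table}(i) and Proposition~\ref{prop:germ}, we have
$D_{h'}(z)=D_h(z)$ when $z$ is $x$ or an entry of the table of $(x,h)$. In
particular $D_{h'}(x)\neq\emptyset$, so $x\neq h'$. The construction of the
table only consults these sets. This includes the test for finality, since a
vertex is the target exactly when its set of moves is empty. The two tables thus
coincide.
\end{proof}

The second property will give termination. To state it, we order the tables.

\begin{definition}
The \emph{score} $\sigma(x,h)$ is the sequence made of $-|D_h(x)|$, then the
values of $\nu$ on the second and later rows of the table, read row by row from
left to right, and then infinitely many copies of $\infty$. Scores are compared
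lexicographically.
\end{definition}

\begin{proposition}
\label{prop:monotone}
Suppose that $x\to_h^*h'$ and $x\neq h'$. Then either $(x,h)$ and $(x,h')$ have
the same table, or $\sigma(x,h)<\sigma(x,h')$.
\end{proposition}
\begin{proof}
Let $z$ be $x$ or an entry of the table of $(x,h')$. By
Lemma~\ref{lem:nested}(iii) and (i), we have $D_{h'}(z)\subseteq D_h(z)$. If
this inclusion is strict for $z=x$, the first terms of the scores give the
result. Otherwise the first rows agree.

Suppose that the tables agree up to and including some row. If this row is not
final for $h'$, the above inclusions show that it is not final for $h$. Each
entry of the next row for $h$ then minimizes $\nu$ on a set containing the
corresponding set for $h'$. So either the next rows agree too, or
$\sigma(x,h)<\sigma(x,h')$.

There remains the case where the tables agree up to the final row for $h'$. If
this row is final for $h$, the tables coincide. If not, the next term is finite
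in $\sigma(x,h)$ and infinite in $\sigma(x,h')$.
\end{proof}

\section{Convergent presentations for group actions}
\label{sec:actions}

\subsection{A rewriting system for the groupoid}
Suppose that a group $G$, with unit $e$, acts on $X$ by automorphisms with
finitely many orbits of vertices. Let $v_1,\ldots,v_k$ represent these orbits.
We assume that the stabilizer $G_i$ of each $v_i$ has a finite convergent
presentation $\langle B_i\mid R_i\rangle$, and we take the alphabets $B_i$ to be
disjoint. For every vertex $y$, we write $\iota(y)$ for the index of its orbit,
and we choose $\tau(y)\in G$ such that $\tau(y)\,v_{\iota(y)}=y$.

It is convenient to present a groupoid first. Let $\G$ have objects
$1,\ldots,k$ and a morphism $(i,g,j):i\to j$ for every $g\in G$, with
composition
\[
  (i,g,j)(j,g',l)=(i,gg',l).
\]
The \emph{endpoint} of $(i,g,j)$ is the vertex $gv_j$, and its \emph{length} is
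$d(v_i,gv_j)$. The length is zero precisely when $i=j$ and $g\in G_i$.

\begin{definition}
The set $A$ of \emph{generators} consists of
\begin{itemize}
\item the \emph{stabilizer letters} $b\in B_i$, with value $(i,g,i)$, where
  $g\in G_i$ is the element represented by $b$;
\item the \emph{head letters} $s_{i,y}$, with value $(i,\tau(y),\iota(y))$, for
  all $i$ and all $y\neq v_i$ such that $H(v_i,y)=y$.
\end{itemize}
A \emph{path} is a word in $A$ whose letters have composable values, and its
\emph{value} is their composite. There is an empty path at each object.
\end{definition}

The set $A$ is finite by Lemma~\ref{lem:table}(i). The \emph{weight} of a word
is the sum of the lengths of the values of its letters. Only head letters
contribute to it, each by at least $1$.

\begin{definition}
The \emph{normal form} $\nf(f)$ of a morphism $f=(i,g,j)$, with endpoint $h$, is
defined by induction on the length of $f$. If $h=v_i$, it is the
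$R_i$-irreducible word representing $g$. Otherwise, with $y=H(v_i,h)$, it is
\[
  \nf(f)=s_{i,y}\,\nf\bigl(\iota(y),\tau(y)^{-1}g,j\bigr).
\]
\end{definition}

The letter $s_{i,y}$ exists by Lemma~\ref{lem:table}(iii). The morphism on the
right has length $d(y,h)=d(v_i,h)-d(v_i,y)$, so the induction is legitimate. The
path $\nf(f)$ has value $f$, and its weight is the length of $f$. For a path
$w$, we write $\nf(w)$ for the normal form of its value.

A path $s_{i,y}\,s_{\iota(y),y'}$ of two head letters has endpoint $\tau(y)y'$.
We call it \emph{normal} when $\tau(y)y'\neq v_i$ and $H(v_i,\tau(y)y')=y$.

\begin{definition}
The set $R$ of \emph{rules} consists of
\begin{enumerate}
\item[(a)] the rules of $R_1,\ldots,R_k$;
\item[(b)] the rule $bs\to\nf(bs)$, for every path $bs$ made of a stabilizer
  letter followed by a head letter;
\item[(c)] the rule $ss'\to\nf(ss')$, for every path $ss'$ of two head letters
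  which is not normal.
\end{enumerate}
\end{definition}

There are finitely many rules, and the two sides of each are paths with the same
value.

\subsection{Rewriting properties}
We let the rules act on all words in $A$, including those which are not paths.

\begin{proposition}
\label{prop:term}
The system $R$ is terminating on $A^*$.
\end{proposition}
\begin{proof}
Let $B=B_1\cup\cdots\cup B_k$. The rules (a) terminate on $B^*$. Indeed, cut a
word into maximal factors written in a single alphabet $B_i$. A step either
rewrites one factor into a non-empty word or decreases the number of factors.

For $u,u'\in B^*$, write $u\succ u'$ when $u'$ is obtained from $u$ by a rule
(a) or by deleting the last letter. This relation is well founded. An infinite
chain would contain infinitely many rewriting steps, and putting the deleted
letters back would give an infinite sequence of steps (a).

No rule increases the weight. Rules (a) preserve it. Rules (b) preserve it
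because $G_i$ fixes $v_i$. For rules (c), we use the triangle inequality. It is
thus enough to exclude an infinite sequence of steps between words of the same
weight $N$. Such a word can be written uniquely as
\[
  u_0\,s_1\,u_1\cdots s_n\,u_n ,
\]
with $n\leq N$, head letters $s_j$, and words $u_j\in B^*$. Setting
$\sigma(s_{i,y})=\sigma(v_i,y)$, we associate with it the tuple
\[
  \bigl(u_0,\sigma(s_1),u_1,\ldots,\sigma(s_n),u_n\bigr),
\]
padded with fixed entries to length $2N+1$. Head letters have finitely many
scores, so the lexicographic product of $\succ$ and of the order on scores is
well founded on these tuples. We check that each step which preserves the weight
decreases the tuple.

A step (a) decreases some $u_j$ and changes nothing before it. A step (b)
removes the last letter of some $u_j$ and changes nothing before it, since
$\nf(bs)$ begins with a head letter.

Consider finally a step (c) on $s_js_{j+1}=s_{i,y}\,s_{\iota(y),y'}$, with
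endpoint $h=\tau(y)y'$. As the weight is preserved, we have
$d(v_i,h)=d(v_i,y)+d(y,h)$. Thus $v_i\to_h^*y$ and $h\neq v_i$. Let
$z=H(v_i,h)$. The pair is not normal, so $z\neq y=H(v_i,y)$. By
Lemma~\ref{lem:table}(iii) and Proposition~\ref{prop:monotone},
\[
  \sigma(v_i,z)=\sigma(v_i,h)<\sigma(v_i,y).
\]
The right-hand side of the rule begins with $s_{i,z}$. Hence $\sigma(s_j)$
decreases, and the earlier entries are unchanged.
\end{proof}

\begin{proposition}
\label{prop:unique}
Every irreducible path is the normal form of its value.
\end{proposition}
\begin{proof}
An irreducible path has the form $w=s_1\cdots s_n\,u$, where the $s_j$ are head
letters, every $s_js_{j+1}$ is normal, and $u$ is an irreducible word in one of
the alphabets $B_l$. We argue by induction on $n$. The case $n=0$ follows from
the convergence of $R_l$.

Let $n\geq1$, and write $s_1=s_{i,y}$ and $w'=s_2\cdots s_n\,u$. By induction,
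$w'=\nf(w')$. If $h'$ is the endpoint of $w'$, then the endpoint of $w$ is
$h=\tau(y)h'$. It is enough to show that $h\neq v_i$ and $H(v_i,h)=y$, since the
definition of normal forms then gives $\nf(w)=s_1\nf(w')=w$.

If $n=1$, then $h=y$, and this holds by the definition of head letters. If
$n\geq2$, then $s_2=s_{\iota(y),y'}$ with $y'=H(v_{\iota(y)},h')$, because $w'$
is a normal form. Lemma~\ref{lem:table}(ii) gives
$D_{y'}(v_{\iota(y)})=D_{h'}(v_{\iota(y)})$. Applying the automorphism
$\tau(y)$, we obtain
\[
  D_{\tau(y)y'}(y)=D_h(y).
\]
Since $s_1s_2$ is normal, $H(v_i,\tau(y)y')=y$. We conclude by
Proposition~\ref{prop:local}.
\end{proof}

\begin{corollary}
\label{cor:conv}
Every path $w$ rewrites to $\nf(w)$, and $R$ is convergent on $A^*$.
\end{corollary}
\begin{proof}
Rewriting turns a path into a path with the same value, so the first claim
follows from Propositions~\ref{prop:term} and~\ref{prop:unique}. For the second,
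it suffices to check local confluence, by Newman's lemma~\cite{Newman}. Steps at
disjoint positions commute. If two left-hand sides share a letter, their union
is a path $w$, and both of its reducts rewrite to $\nf(w)$.
\end{proof}

\subsection{From the groupoid to the group}
We have presented the groupoid $\G$. Reading the same generators and rules as a
monoid presentation identifies its $k$ objects, which creates $k-1$ free
generators. We thus obtain (R1).

\begin{theorem}
\label{thm:main}
Let $G$ act on a locally finite weakly modular graph with $k<\infty$ orbits of
vertices. If the vertex stabilizers have finite convergent presentations, then
so does $G*\Free_{k-1}$. If the stabilizers are finite, all left-hand sides can
be taken of length two.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:conv}, it remains to identify the monoid
$M=\langle A\mid R\rangle$. Let $t_2,\ldots,t_k$ be a basis of $\Free_{k-1}$,
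and set $t_1=e$. The assignment $(i,g,j)\mapsto t_i^{-1}gt_j$ respects
composition and identities. Since rules preserve values, it induces a morphism
$\varphi:M\to G*\Free_{k-1}$.

In $M$, Corollary~\ref{cor:conv} gives $\nf(f)\nf(f')=\nf(ff')$ for composable
$f$ and $f'$, and the normal form of an identity is the empty word. Every
$\nf(f)$ is therefore invertible. We can define a morphism
$\psi:G*\Free_{k-1}\to M$ by
\[
  \psi(g)=\nf(1,g,1),\qquad\psi(t_i)=\nf(1,e,i).
\]
The composite $\varphi\psi$ fixes $G$ and the $t_i$. For a generator $a$ with
value $(i,g,j)$, we have
\[
  \psi\varphi(a)=\nf(i,e,1)\,\nf(1,g,1)\,\nf(1,e,j)=\nf(i,g,j)=a
\]
in $M$. Thus $\varphi$ is an isomorphism.

A finite stabilizer has a convergent presentation with one letter for each
non-trivial element and one rule for each product of two letters. With this
choice, all the rules (a), (b) and (c) have left-hand sides of length two.
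\end{proof}

The free factor does not affect finiteness properties, which gives (R2).

\begin{theorem}
\label{thm:finf}
A group acting on a locally finite weakly modular graph, with finite vertex
stabilizers and finitely many orbits of vertices, is of type $\Finf$.
\end{theorem}
\begin{proof}
A group with a finite convergent presentation is of type $\Finf$~\cite{Brown},
and so is any retract of a group of type $\Finf$~\cite{Alonso}. The given group
$G$ is a retract of $G*\Free_{k-1}$, to which Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
When the stabilizers are finite, the critical branchings of our presentation are
the words $abc$ such that $ab$ and $bc$ are both reducible. Choosing a
confluence diagram for each of them gives a finite coherent presentation, by
Squier's theorem~\cite{SOK}; see also~\cite[Section~3.2]{Mim}.
\end{remark}

\section{Convergence for Artin groups}
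\label{sec:artin}

\subsection{Artin groups of type FC}
A connected graph is \emph{Helly} when every family of pairwise intersecting
balls has a common vertex. We recall the following standard fact.

\begin{lemma}
\label{lem:helly}
Helly graphs are weakly modular.
\end{lemma}
\begin{proof}
In both (T) and (Q), we are given $y$ and $z$ with $d(y,z)\leq2$ and
$d(y,h)=d(z,h)=n\geq1$. The balls of radius $1$ around $y$ and $z$ and the ball
of radius $n-1$ around $h$ intersect pairwise. A vertex common to all three
belongs to $D_h(y)\cap D_h(z)$.
\end{proof}

Let $G$ be an Artin group on $S$, as in Section~\ref{sec:intro-artin}. For a
spherical subset $T\subseteq S$, write $[e,\Delta_T]$ for the finite set of
elements of $G$ spelled by the reduced words of the finite Coxeter group on $T$.
These are the divisors of the Garside element $\Delta_T$. A \emph{cell} is a
translate $g[e,\Delta_T]$, with $g\in G$ and $T$ spherical. Let $X_G$ be the
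graph with vertex set $G$ in which two distinct vertices are adjacent when they
lie in a common cell. We use one result about this graph.

\begin{theorem}[Huang and Osajda~\cite{HO}]
\label{thm:HO}
If $G$ is of type FC, then $X_G$ is a Helly graph.
\end{theorem}

We can now prove (R3).

\begin{theorem}
\label{thm:artin}
Every Artin group of type FC has a finite convergent presentation in which all
left-hand sides have length two.
\end{theorem}
\begin{proof}
The graph $X_G$ is the Cayley graph of $G$ for the finite set of non-trivial
elements $u^{-1}v$, where $u,v\in[e,\Delta_T]$ and $T$ is spherical. It is thus
locally finite, and $G$ acts freely and transitively on its vertices. It is
weakly modular by Theorem~\ref{thm:HO} and Lemma~\ref{lem:helly}. We apply
Theorem~\ref{thm:main} with $k=1$.
\end{proof}

In this case there are no stabilizer letters. The generators are the elements
$s\neq e$ with $H(e,s)=s$. A word is irreducible exactly when $st\neq e$ and
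$H(e,st)=s$ for all consecutive letters $s,t$. The vertices visited by an
irreducible word lie, in order, on a geodesic of $X_G$.

\subsection{Other groups}
The same proof applies to any group with a locally finite weakly modular Cayley
graph. For instance, take a group given by a finite $C(4)$--$T(4)$ small
cancellation presentation. The graph obtained from its Cayley complex by turning
every cell into a clique is Helly~\cite{Helly}, so the group has a finite
convergent presentation.

For actions which are not vertex-transitive, Theorem~\ref{thm:main} gives a
finite convergent presentation of $G*\Free_r$ for some $r$. This covers all
Helly groups and all systolic groups. Among them are the weak Garside groups of
finite type~\cite{HO} and the Artin groups of large type~\cite{HOlarge}.

\section{Future works}
The main question left open is whether the free factor in
Theorem~\ref{thm:main} can always be removed. The group $G$ is the quotient of
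$\G$ by the subgroupoid generated by the morphisms $(1,e,i)$. This subgroupoid
is rigid, so the quotient is equivalent to $\G$~\cite[Section~2.1]{Mim}.
However, we do not know that such a quotient preserves the existence of a finite
convergent presentation. A general result of this kind would also settle the
problem of subgroups of finite index studied in~\cite{PW}.

Our heads depend on an arbitrary order, and we make no claim that the resulting
normal forms fellow travel. It would be interesting to know whether the order
can be chosen so that they do. Finally, allowing confluence diagrams larger than
triangles and squares may give access to Artin groups which are not of type FC.

\begin{thebibliography}{99}

\bibitem{Alonso}
J.~M. Alonso, Finiteness conditions on groups and quasi-isometries,
\emph{J. Pure Appl. Algebra} 95 (1994), 121--129.

\bibitem{Alt}
J.~A. Altobelli, The word problem for Artin groups of FC type,
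\emph{J. Pure Appl. Algebra} 129 (1998), 1--22.

\bibitem{Brown}
K.~S. Brown, The geometry of rewriting systems: a proof of the
Anick--Groves--Squier theorem, in \emph{Algorithms and Classification in
Combinatorial Group Theory}, MSRI Publ. 23, Springer, 1992, 137--163.

\bibitem{Cannon}
J.~W. Cannon, The combinatorial structure of cocompact discrete hyperbolic
groups, \emph{Geom. Dedicata} 16 (1984), 123--148.

\bibitem{Helly}
J.~Chalopin, V.~Chepoi, A.~Genevois, H.~Hirai and D.~Osajda, Helly groups,
\emph{Geom. Topol.} 29 (2025), 1--70.

\bibitem{CCHO}
J.~Chalopin, V.~Chepoi, H.~Hirai and D.~Osajda, Weakly modular graphs and
nonpositive curvature, \emph{Mem. Amer. Math. Soc.} 268 (2020), no.~1309.

\bibitem{Deh}
P.~Dehornoy, Multifraction reduction I: the 3-Ore case and Artin--Tits groups
of type FC, \emph{J. Comb. Algebra} 1 (2017), 185--228.

\bibitem{Garside}
P.~Dehornoy, F.~Digne, E.~Godelle, D.~Krammer and J.~Michel,
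\emph{Foundations of Garside Theory}, EMS Tracts in Mathematics 22, 2015.

\bibitem{DG}
P.~Dehornoy and Y.~Guiraud, Quadratic normalization in monoids,
\emph{Internat. J. Algebra Comput.} 26 (2016), 935--972.

\bibitem{Elder}
M.~Elder, Finiteness and the falsification by fellow traveler property,
\emph{Geom. Dedicata} 95 (2002), 103--113.

\bibitem{GL}
R.~D. Gray and M.~Linton, Finite complete rewriting systems for graphs of free
groups with applications to free-by-cyclic, one-relator, and three-manifold
groups, arXiv:2607.07496, 2026.

\bibitem{GS}
J.~R.~J. Groves and G.~C. Smith, Soluble groups with a finite rewriting system,
\emph{Proc. Edinburgh Math. Soc.} 36 (1993), 283--288.

\bibitem{HM95}
S.~Hermiller and J.~Meier, Algorithms and geometry for graph products of
groups, \emph{J. Algebra} 171 (1995), 230--257.

\bibitem{HM99}
S.~Hermiller and J.~Meier, Artin groups, rewriting systems and three-manifolds,
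\emph{J. Pure Appl. Algebra} 136 (1999), 141--156.

\bibitem{HS}
S.~Hermiller and M.~Shapiro, Rewriting systems and geometric three-manifolds,
\emph{Geom. Dedicata} 76 (1999), 211--228.

\bibitem{HOlarge}
J.~Huang and D.~Osajda, Large-type Artin groups are systolic,
\emph{Proc. Lond. Math. Soc.} 120 (2020), 95--123.

\bibitem{HO}
J.~Huang and D.~Osajda, Helly meets Garside and Artin,
\emph{Invent. Math.} 225 (2021), 395--426.

\bibitem{JS}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski, Simplicial nonpositive curvature,
\emph{Publ. Math. IH\'ES} 104 (2006), 1--85.

\bibitem{Mim}
S.~Mimram, Rewriting techniques for relative coherence,
\emph{Log. Methods Comput. Sci.} 21(3) (2025), article~7.

\bibitem{Newman}
M.~H.~A. Newman, On theories with a combinatorial definition of
``equivalence'', \emph{Ann. of Math.} 43 (1942), 223--243.

\bibitem{NR}
G.~A. Niblo and L.~D. Reeves, The geometry of cube complexes and the complexity
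of their fundamental groups, \emph{Topology} 37 (1998), 621--633.

\bibitem{RTA}
F.~Otto, Problem \#91, \emph{The RTA List of Open Problems}, 1998.

\bibitem{PW}
S.~J. Pride and J.~Wang, Subgroups of finite index in groups with finite
complete rewriting systems, \emph{Proc. Edinburgh Math. Soc.} 43 (2000),
177--183.

\bibitem{SOK}
C.~C. Squier, F.~Otto and Y.~Kobayashi, A finiteness condition for rewriting
systems, \emph{Theoret. Comput. Sci.} 131 (1994), 271--294.

\end{thebibliography}

\end{document}
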